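\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\medskip\noindent{\bf Proof.~}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\begin{document}
\sloppy

\begin{frontmatter}
\title{The existence of strictly Neumaier graphs with given nexus and clique size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Neumaier graph} with parameters $(v,k,\lambda;m,s)$ is a non-complete edge-regular graph with an $s$-clique in which every other vertex has exactly $m>0$ neighbours. It is \emph{strictly Neumaier} if it is not strongly regular. We study these graphs when $m$ and $s$ are fixed and $v$ is large. Our main result is that, if $m\ge2$ and $s\ge m+Cm^{5/7}$, then every sufficiently large parameter tuple satisfying the standard counting and divisibility conditions belongs to a strictly Neumaier graph. We also show that a gap of polynomial size is necessary: if $2\le s-m\le m^{c}$, then every Neumaier graph has fewer than $s^3$ vertices. Here $C$ and $c$ are positive absolute constants.
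\end{abstract}

\begin{keyword}
edge-regular graph; regular clique; Neumaier graph; nexus; integral design; asymptotic existence.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A clique $S$ of a regular graph is \emph{$m$-regular}, or regular with \emph{nexus} $m$, if each vertex outside $S$ has exactly $m>0$ neighbours in $S$. Non-complete edge-regular graphs with such a clique are called \emph{Neumaier graphs}. A.~Neumaier \cite{N81} asked whether they must be strongly regular. G.~Greaves and J.~Koolen \cite{GK18} showed that they need not be, and the exceptions are now called \emph{strictly Neumaier graphs}.

The graphs of Greaves and Koolen have nexus $1$, as do the later families in \cite{EGKM23,ACDKZ23,ACDKV26}. R.~Evans, S.~Goryainov and D.~Panasenko \cite{EGP19} proved that the nexus is unbounded. For each $e\ge2$ they switched an affine polar graph into a strictly Neumaier graph on $2^{2e}$ vertices with a $2^{e-1}$-regular $2^e$-clique. Greaves and Z.~K.~Tan then found examples whose nexus is not a power of two \cite{GT25}, and a family with nexus $(q-1)^2/2$ and clique size $q(q-2)$ for prime powers $q\equiv3\pmod 4$, $q\ge7$ \cite{GT26}. A family of Cayley graphs of unbounded nexus is given in \cite{EGRZ26}. In the other direction, a number of parameter tuples which pass the usual tests are excluded in \cite{ACDKZ23,ADZ24}.

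These families have parameters of special arithmetic forms. In analogy with the existence theory of designs, we fix the nexus $m$ and the clique size $s$, and ask two questions.
\begin{enumerate}[(A)]
\item Are there infinitely many strictly Neumaier graphs with an $m$-regular $s$-clique?
\item Are the standard counting and divisibility conditions sufficient for the existence of such a graph once the number $v$ of vertices is large?
\end{enumerate}
For $m=s-1$ the graphs are complete multipartite. For $m=1$ and $s\ge3$, the valency is at least $v/s$ and every edge lies in exactly $s-2$ triangles, so the theorem of Ruzsa and Szemer\'edi \cite{RS78} bounds $v$. The questions therefore concern the range $2\le m\le s-2$.

In this paper we answer both questions, for each $m\ge2$, for all but $O(m^{5/7})$ values of $s$. First we show that both answers are negative when $2\le s-m\le m^c$ (Theorem \ref{non}). Then we show that both are positive when $s-m\ge Cm^{5/7}$ (Theorem \ref{main}). Here $c$ and $C$ are positive absolute constants. In particular, every $m\ge2$ is a nexus, and the ratio $m/s$ can be any rational number in $(0,1)$. For large $e$, the pair $(2^{e-1},2^e)$ of \cite{EGP19} occurs for every sufficiently large admissible number of vertices.

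The construction has two stages. We first solve the problem to leading order in $v$ by a weighted graph of bounded size, and then correct all valencies and triangle counts exactly. Combining a real solution with an integral one is a familiar strategy in design theory (see \cite{GJ73,W73,K14}). Giving every pair of vertex sets its own independent coordinate is an idea from the constructions of Wallis \cite{W71} and Fon-Der-Flaass \cite{F02}.

\section{Preliminary}

All graphs are finite and simple. A graph is \emph{edge-regular} with parameters $(v,k,\lambda)$ if it has $v$ vertices, is $k$-regular with $k>0$, and has every edge in exactly $\lambda$ triangles. As in \cite{EGP19}, $NG(v,k,\lambda;m,s)$ is the set of non-complete such graphs having an $m$-regular $s$-clique. Throughout,
\[
S=\{1,\dots,s\},\quad d=s-m,\quad N=v-s,\quad p=\frac ms,\quad \tau=\frac{m(m-1)}{s(s-1)}.
\]
A \emph{block} is an $m$-subset $B$ of $S$, and $B^+=B\cup\{0\}$. We write $\E$ for the average over a finite set, and $[P]$ for $1$ or $0$ according as $P$ holds or not. When we speak of any two or any four vertices, repetitions are allowed.

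\sub{2.1. Admissible parameter tuples}

\begin{lemma}[\cite{EGP19}, Section 2]\label{adm}
If $NG(v,k,\lambda;m,s)$ is non-empty, then
\[
k=s-1+pN,\qquad \lambda=s-2+\tau N,\qquad 2\mid vk,\qquad 2\mid k\lambda,\qquad 6\mid vk\lambda .
\]
\end{lemma}

A tuple of integers satisfying these conditions is \emph{admissible}. Every positive multiple $N$ of $6s(s-1)$ gives an admissible tuple. We have $vk=s(s-1)+N(k+m)$ and $k\lambda=(s-1)(s-2)+pN(\lambda+m-1)$, so for an admissible tuple
\begin{equation}\label{par}
N(k-m)\ \text{ and }\ pN(\lambda-m+1)\ \text{ are even.}
\end{equation}

Take a graph on $N$ vertices, with a block $B_y$ attached to each vertex $y$. Add $S$ as a clique and join each $y$ to $B_y$. The result lies in $NG(v,k,\lambda;m,s)$ if the following hold in the original graph:\\
(N1) every two points of $S$ lie in $\tau N$ of the blocks $B_y$ (so every point lies in $pN$);\\
(N2) every $y$ has $k-m$ neighbours, and for each $x\in B_y$ exactly $\lambda-m+1$ of them have $x$ in their block;\\
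(N3) adjacent vertices $y,z$ have $\lambda-|B_y\cap B_z|$ common neighbours.

\sub{2.2. Integral solutions}

\begin{lemma}[\cite{GJ73,W73}]\label{gjw}
Let $2\le m\le s-2$, and let $N$, $pN$ and $\tau N$ be integers. Then there are integers $b_B$, indexed by the blocks, such that $\sum_{B\ni x,x'}b_B=\tau N$ for all distinct $x,x'\in S$.
\end{lemma}

We need two statements of the same kind. Both proofs use duality: an integer vector lies in a subgroup of $\Z^n$ if it is annihilated by every $Z\in(\R/\Z)^n$ that annihilates the subgroup.

\begin{lemma}\label{edges}
Let $2\le m\le s-3$. Suppose each vertex $i$ of a graph has a block $B_i$, and any two vertices have a common neighbour with any prescribed block. Let $\Phi_{ix}$, $x\in B_i^+$, be integers such that $\sum_{i:\,x\in B_i^+}\Phi_{ix}$ is even for every $x$. Then there are integer edge weights $\omega_{ij}$ with $\sum_{j\sim i,\ x\in B_j^+}\omega_{ij}=\Phi_{ix}$ for all $i$ and $x\in B_i^+$.
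\end{lemma}
\proof
Given $Z_{ix}\in\R/\Z$, put $\phi_i(B)=\sum_{x\in B_i^+\cap B^+}Z_{ix}$, and suppose $\phi_i(B_j)+\phi_j(B_i)=0$ on every edge. We must show that $Z_{ix}$ depends only on $x$ and that $2Z=0$.

If $B_i=B_{i'}$, common neighbours give $\phi_i=\phi_{i'}$. The function $\phi_i$ determines the $Z_{ix}$, so we may write $\phi_B$ and $Z_{B,x}$. Now $\phi_B(B')+\phi_{B'}(B)=0$ for all blocks, and $c_B=\phi_B(B)$ satisfies $2c_B=0$. Write $Tx$ for $T\cup\{x\}$. For an $(m-1)$-set $T$, any two of the elements $c_{Tx}-Z_{Tx,x}$, taken for different $x\notin T$, sum to zero. So they have a common value $c_T$ with $2c_T=0$, and hence $2Z=0$.

For an $(m-2)$-set $U$ and distinct $a,b,a',b'\notin U$ we obtain
\[
\phi_{Uab}(Ua'b')=c_{Uab}+c_{Ua}+c_{Ub}.
\]
The right side is thus the same for disjoint pairs $\{a,b\}$. There are at least five points outside $U$, so it is a constant $c_U$. Therefore $Z_{Uab,a}=c_U+c_{Ua}$ does not depend on $b$, and $Z_{B,a}$ depends only on $a\in S$. Finally $Z_{B,0}+Z_{B',0}=0$ for all $B,B'$, so $Z_{B,0}$ is constant. $\square$

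\begin{lemma}\label{tri}
Suppose any four vertices of a graph have a common neighbour. An integer weighting of the edges is an integer combination of triangles if its sum at every vertex is even and its total is divisible by $3$.
\end{lemma}
\proof
Let $Z$ be an $\R/\Z$-valued weighting with sum zero on every triangle. In a $K_4$, add the two triangles on an edge and subtract the other two. This shows that $2Z$ agrees on opposite edges. So $2Z$ is constant on every $K_5$, and hence on every triangle. Given edges $ij$ and $i'j'$, take a common neighbour $u$ of their ends and a common neighbour $u'$ of $u,i,i'$. The triangles $iju$, $iuu'$, $i'uu'$, $i'j'u$ show that $2Z$ is a constant $c$, and $3c=0$.

Now $Z'=Z+c$ has $2Z'=0$ and sum zero on triangles. A walk of length three can be replaced by one of length two, through a common neighbour of its vertices, without changing its $Z'$-sum. So all closed walks have sum zero. Hence $Z_{ij}=z_i+z_j-c$ with $2z_i=0$, and $Z$ annihilates the given weighting. $\square$

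\medskip
For a prime $P$, let $\Z_{(P)}$ be the ring of rationals with denominator prime to $P$. By scaling, Lemmas \ref{edges} and \ref{tri} hold over $\Z_{(P)}$. They also hold over $\R$, with no divisibility condition. An integer linear system has an integer solution if it has a solution over every $\Z_{(P)}$.

\sub{2.3. Rounding and partitioning}

Let $N\to\infty$. Take a bounded number of disjoint index sets $I_\alpha$ of size $N^{o(1)}$, with a positive integer $\nu_i$ for each index. Assume that each $I_\alpha$ contains an index with $\nu_i=1$, and that $\nu_\alpha=\sum_{i\in I_\alpha}\nu_i\ge N^{1-o(1)}$. Assume also that the lattice $\{z\in\Z^{I_\alpha}:\sum\nu_iz_i=0\}$ has a basis $\mathcal K_\alpha$ with
\begin{equation}\label{basis}
\sum_{z\in\mathcal K_\alpha}|z_i|\le b\quad\text{for all }i,\qquad\text{where } 1\le b\le N^{o(1)}.
\end{equation}
Fix $h\in\{2,3\}$. The unknowns are tensors $\omega_T\in\bigotimes_{\alpha\in T}\R^{I_\alpha}$, for certain $h$-sets $T$. Let $\partial_\gamma$ be contraction of the factor $\R^{I_\gamma}$ with $(\nu_i)$. Consider a bounded number of tensor equations, each of the form
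\[
\sum_\gamma c_\gamma\,\partial_\gamma\omega_{U\cup\{\gamma\}}=\Phi,\qquad |U|=h-1,\quad c_\gamma\in\Z,\quad |c_\gamma|\le N^{o(1)}.
\]

\begin{lemma}\label{round}
Let $N$ be large. If such a system has an integer solution and a real solution $\omega^*$, then it has an integer solution within $b^h$ of $\omega^*$ in every entry.
\end{lemma}
\proof
Let $e_\alpha$ be the unit vector at an index with $\nu_i=1$. Then $\mathcal K_\alpha\cup\{e_\alpha\}$ is a basis of $\Z^{I_\alpha}$, and products of these vectors form a basis of the integer tensors. Call a basis tensor \emph{pure} if it has no factor $e_\alpha$. The real span $\mathcal Z$ of the pure tensors solves the homogeneous system.

A contraction either kills a basis tensor or deletes a factor $e_\gamma$. So the homogeneous system splits according to the set of factors taken from the $\mathcal K_\alpha$, into subsystems with boundedly many unknowns. By Cramer's rule, the solutions of each subsystem are spanned by integer vectors with entries $N^{o(1)}$. Adding such vectors to the given integer solution, we obtain an integer solution $\omega$ for which $\omega^*-\omega$ has coefficient at most $N^{o(1)}$ in absolute value on every impure basis tensor.

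Replacing each factor $e_\alpha$ by $e_\alpha-\nu_\alpha^{-1}(1,\dots,1)$ moves an impure basis tensor into $\mathcal Z$, and changes its entries by at most $N^{-1+o(1)}$. Hence $\omega^*-\omega$ is within $o(1)$ of an element of $\mathcal Z$. Round the coefficients of that element to integers and add it to $\omega$. By \eqref{basis}, the error is at most $b^h/2+o(1)$. $\square$

\medskip
The next argument is a version of Lupanov's partition of a matrix into rectangles \cite{L56}.

\begin{lemma}\label{lup}
There is a function $\psi(n)=o(n)$ with the following property. If $|X|,|Y|,|Z|\le n$ and $X\times Y\times Z$ is coloured with three colours, then it has a partition into monochromatic product sets such that every axis-parallel line meets at most $\psi(n)$ of them.
\end{lemma}
\proof
Cut $X$ into at most $\lceil n/a\rceil$ sets $X'$ of size at most $a$, and $Y$ into at most $\lceil n/b\rceil$ sets $Y'$ of size at most $b$. For each pair $X',Y'$, group the elements of $Z$ by the colouring they induce on $X'\times Y'$. For each group, group the elements of $Y'$ by the colouring they induce on $X'$, and then the elements of $X'$ by colour. Lines in the three directions meet at most $3\lceil n/a\rceil$, $3^a\lceil n/b\rceil$ and $3^{ab}$ sets. Take $b=4^a$ and let $a\to\infty$ slowly. $\square$

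\section{Conditions on parameters for non-existence}

\begin{theorem}\label{non}
There is an absolute constant $c>0$ such that $NG(v,k,\lambda;m,s)$ is empty whenever $2\le s-m\le m^c$ and $v\ge s^3$.
\end{theorem}

Suppose there is no such $c$. Then there is a sequence of Neumaier graphs with $s\to\infty$, $2\le d=s^{o(1)}$ and $v\ge s^3$. In the spirit of Bose \cite{B63}, we show that their complements are close to point graphs of geometries. We then obtain a contradiction by counting quadrangles.

In this section, adjacency refers to the complement $\Delta$, and $\Delta(y)$ is the neighbourhood of $y$. By Lemma \ref{adm}, $\Delta$ has valency $\bar k=dN/s$, and distinct non-adjacent vertices have $\mu=\bar k(d-1)/(s-1)\ge s$ common neighbours. The set $S$ is a coclique, and each vertex of $Y=V(\Delta)\setminus S$ has $d$ neighbours in $S$. A \emph{flag} is an adjacent pair $(x,y)\in S\times Y$. For $y,z\in Y$, let $J(y,z)$ be their number of common neighbours in $S$. Double counting gives, for $y\in Y$,
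\begin{equation}\label{J}
\sum_{z\in\Delta(y)\cap Y}(J(y,z)-1)=(d-1)(\mu-d),\qquad \sum_{z\in Y}\binom{J(y,z)}2=\binom d2\mu .
\end{equation}

A quantity is \emph{negligible} if it is $O(s^{-\delta})$ for some fixed $\delta>0$. This is preserved by taking square roots and by multiplying by powers of $d$. The symbols $\approx$ and $\lesssim$ allow a negligible additive error, and \emph{almost all} means all but a negligible proportion. A non-negative function bounded by a power of $d$ has negligible average exactly when it is negligible at almost all points. Note that $N\mu/\bar k^2\approx1-1/d$.

\sub{3.1. Lines in the complement}

\begin{lemma}\label{lines}
Each $\Delta(x)$, $x\in S$, can be partitioned into $d$ sets of size $\bar k/d+O(1)$, called the \emph{lines through $x$}, so that the following hold.\\
{\rm(1)} For almost all flags $(x,y)$, the set $\Delta(x)\cap\Delta(y)$ differs from the line through $x$ containing $y$ in a negligible multiple of $\bar k$ vertices.\\
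{\rm(2)} If $j(y,z)$ is the number of lines containing $y$ and $z$, then $\sum_{y,z\in Y}|\,[y\sim z]-j(y,z)|$ is a negligible multiple of $N\bar k$.
\end{lemma}
\proof
For a flag, put $h(x,y)=|\Delta(x)\cap\Delta(y)|/\bar k$. By \eqref{J}, $\sum_xh(x,y)\approx1$, where the sum is over the $d$ flags at $y$. For fixed $x$, two distinct non-adjacent vertices lie in at most $\mu$ of the sets $\Delta(x)\cap\Delta(y)$. So for almost all flags this set is a \emph{near-clique}, meaning that its number of non-adjacent pairs is a negligible multiple of $\bar k^2$.

For fixed $y$, these $d$ sets meet pairwise in at most $\mu$ vertices. The set $\Delta(y)$ contains $\bar k(\bar k-1)-(v-\bar k-1)\mu$ ordered adjacent pairs. Hence $\sum_xh(x,y)^2\lesssim1/d$ for almost all $y$, and so $h(x,y)\approx1/d$ for almost all flags.

For almost all $x$ we can now greedily choose $d$ pairwise non-adjacent vertices $y\in\Delta(x)$ such that $\Delta(x)\cap\Delta(y)$ is a near-clique and $h(x,y)\approx1/d$. These sets meet pairwise in at most $\mu$ vertices, so a negligible change makes them an equal partition of $\Delta(x)$. For the other $x$, partition arbitrarily. For almost all flags, $y$ is adjacent to almost all of its line and $h(x,y)\approx1/d$. This gives (1).

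By \eqref{J}, $\sum_{z\in\Delta(y)\cap Y}|J(y,z)-1|\le d^2\mu$. Summing (1) over all flags now gives (2). $\square$

\medskip
The lines through a vertex of $Y$ are the $d$ lines containing it. For distinct lines put $G(L,L')=|L\cap L'|/\mu\le1$, and put $G(L,L)=0$. Every row of $G$ has average $\approx d^{-2}$.

\begin{lemma}\label{reg}
Let $w$ range over $S$, or over $Y$. In either case, for almost all pairs $(w,L)$, the sum of $G(L,L')$ over the lines $L'$ through $w$ is $\approx1/d$.
\end{lemma}
\proof
Put $H=G-d^{-2}$ and $r_w(L)=\sum_{L'\text{ through }w}H(L,L')$. We claim that
\begin{equation}\label{r}
\sum_{L\text{ through }w'}r_w(L)\approx0
\end{equation}
for almost all $(w,w')$ in each of $S\times S$, $S\times Y$ and $Y\times Y$. Indeed, almost all such pairs share no line and have exactly $\mu$ common neighbours in $Y$. By Lemma \ref{lines}(2), replacing adjacency within $Y$ by $j$ changes this count by a negligible multiple of $\mu$ on average. The new count is $\mu\sum G(L,L')$, taken over $L$ through $w'$ and $L'$ through $w$.

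Average \eqref{r} over the vertices $w'$ of a line $L$. Since $\E_{L'}r_w(L')\approx0$, we obtain
\begin{equation}\label{eig}
r_w(L)\approx-d^2(d-1)\,\E_{L'}H(L,L')r_w(L')
\end{equation}
for almost all $(w,L)$. Let $w'$ range over the same set as $w$. Summing \eqref{eig} over the lines through $w'$ and using \eqref{r} gives $\E_Lr_w(L)r_{w'}(L)\approx0$ for almost all $(w,w')$. Therefore
\[
\E_{L,L'}\big(\E_wr_w(L)r_w(L')\big)^2=\E_{w,w'}\big(\E_Lr_w(L)r_{w'}(L)\big)^2\approx0 .
\]
Multiply \eqref{eig} by $r_w(L)$, average, and apply the Cauchy--Schwarz inequality. This gives $\E_{w,L}r_w(L)^2\approx0$. $\square$

\sub{3.2. Counting quadrangles}

\noindent{\bf Proof of Theorem \ref{non}.} Put $F=d^2\,\E_{L,L'}G(L,L')^2$, so that $F\gtrsim d^{-2}$. Let $\mathcal E$ be the set of ordered adjacent pairs in $Y$ with $J\ge2$. For a function $f$ on $\mathcal E$, write
\[
\langle f\rangle=\frac1{d(d-1)N\mu}\sum_{\mathcal E}f=\frac1{s(s-1)\mu^2}\sum_{\mathcal E}f .
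\]
Over all of $Y\times Y$, the sum of $j(j-1)$ is $\sum_{L\ne L'}|L\cap L'|^2$. The sum of $j(J-1)$ is $\sum|L\cap\Delta(x)|^2$, taken over $x\in S$ and lines $L$ not through $x$. So \eqref{J} and Lemma \ref{reg} give
\begin{equation}\label{three}
\langle J-1\rangle\gtrsim1/d,\qquad\langle j(j-1)\rangle\lesssim F,\qquad\langle j(J-1)\rangle\lesssim1/d .
\end{equation}

Consider the quadruples $(x,y,z,u)$ in which $x\in S$, the vertices $y,z\in\Delta(x)$ are distinct and non-adjacent, and $u\in Y$ is adjacent to both. Up to a factor $\approx1$, their number is $s\bar k^2\mu(1-1/d)=(d-1)N\bar k\mu$, and also $sN\mu^2$.

First let $u\notin\Delta(x)$. By Lemma \ref{lines}(2), for almost all $(x,u)$ the set $\Delta(x)\cap\Delta(u)$ is, up to a negligible proportion, the disjoint union of the $d^2$ sets $L\cap L'$ with $L$ through $x$ and $L'$ through $u$. By Lemma \ref{reg}, the proportion of its pairs $(y,z)$ which differ in both $L$ and $L'$ has average $\approx1-2/d+F$. The adjacent pairs among these contribute negligibly. To see this, note that by Lemma \ref{lines}(1) the number of relevant triples $(x,y,z)$ is a negligible multiple of $s\bar k^2$. For each of them, $u$ lies on two distinct lines, one through $y$ and one through $z$, which leaves at most $d^2\mu$ choices. Hence the proportion of quadruples with $u\in\Delta(x)$ is $\lesssim2/d-F$.

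Now take $(y,u)\in\mathcal E$ and one of the $J-j$ vertices $x\in S$ for which $y$ and $u$ lie on different lines through $x$. If $(x,y)$ and $(x,u)$ satisfy Lemma \ref{lines}(1), then almost every $z$ on the line through $x$ and $u$ gives a quadruple. The exceptional flags may be ignored, since by \eqref{J} each vertex is in at most $d^2\mu$ pairs of $\mathcal E$. Exchanging $y$ and $z$ gives as many further quadruples. Thus the proportion with $u\in\Delta(x)$ is $\gtrsim2\langle J-j\rangle$, and
\begin{equation}\label{four}
\langle J-j\rangle\lesssim1/d-F/2 .
\end{equation}

For integers $2\le J\le d$ and $j\ge0$ we have
\[
d(J-1)\le(d-1)(J-j)+\tfrac{d-2}2\,j(j-1)+j(J-1),
\]
because the difference of the two sides is $(j-1)\big(J-d+\frac{d-2}2j\big)\ge0$. Summing over $\mathcal E$ and using \eqref{three} and \eqref{four}, we get $1\lesssim1-F/2$. This contradicts $F\gtrsim d^{-2}$. $\square$

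\section{Weighted solutions}

A \emph{kernel} on a finite set $\Omega$ is a real function on $\Omega\times\Omega$. Kernels are multiplied by the rule $(KL)(y,z)=\E_uK(y,u)L(u,z)$, and act on functions in the same way. Points $y,z$ are \emph{neighbours} if $K(y,z)>0$.

Let each point $y\in\Omega$ carry a block $B_y$, all blocks being used equally often. A symmetric kernel $W$ on $\Omega$ is a \emph{template} for $(m,s)$ if:\\
(T1) $0\le W<1$, and $W$ vanishes on the diagonal;\\
(T2) $\E_zW(y,z)=p$ for all $y$, and $\E_zW(y,z)[x\in B_z]=\tau$ for all $x\in B_y$;\\
(T3) $W^2(y,z)=\tau$ whenever $y$ and $z$ are neighbours;\\
(T4) any four points have a common neighbour with any prescribed block.

\begin{theorem}\label{temp}
There is an absolute constant $C\ge3$ such that a template exists whenever $m\ge2$ and $s\ge m+Cm^{5/7}$.
\end{theorem}

The proof occupies the rest of this section. We choose a large constant $C_1$, then a large constant $m_0$, and then $C$.

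\sub{4.1. Tensor factors}

Dividing the adjacency matrix of an edge-regular graph by $k/v$ gives a kernel with row averages $1$. Its square equals the \emph{ratio} $v\lambda/k^2$ on pairs of neighbours. Under tensor products, both ratios and maximum values multiply. We use two kinds of graphs, in each of which any four vertices have a common neighbour.

For $r\ge5$, the complete graph gives a kernel $K_r$ with maximum $r/(r-1)$ and ratio $1-(r-1)^{-2}$. The affine polar graph $VO^-(4,q)$ is strongly regular with parameters $(q^4,(q^2+1)(q-1),q-2,q(q-1))$ (see \cite{BV22}). For $q\ge8$ its complement gives a kernel $A_q$ with maximum $1+O(1/q)$ and ratio
\[
\gamma_q=1+\frac{q^3-3q^2+2q-1}{(q-1)^2(q^2+1)^2}=1+\Theta(q^{-3}).
\]

Put $\varepsilon=\min(1,d/m)$, and let $q$ be a power of two between $C_1/\varepsilon$ and $2C_1/\varepsilon$. Let $\Lambda=\log(\gamma_qp^2/\tau)$. Since $\tau/p^2=1-d/(m(s-1))$, we have $\Lambda=\Theta(q^{-3}+\varepsilon/m)$. Put $g_j=-\log(1-(2^j-1)^{-2})=\Theta(4^{-j})$ for $j\ge3$, and expand greedily
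\[
\Lambda=\sum_{j\ge j_0}c_jg_j,\qquad j_0\ge3,\quad c_{j_0}\ge1,
\]
with bounded non-negative integers $c_j$. Set $r=2^{j_0}$. Then
\begin{equation}\label{cost}
r=O(q^{3/2}),\qquad \sum_jc_j2^{-j}=O(q^{-1}+m^{-1/2}).
\end{equation}

\sub{4.2. The factor carrying the blocks}

Let $X=|B\cap B'|-pm$ for independent uniform blocks $B,B'$. Define a kernel on the blocks by $\rho=\kappa([X>0]-\Pr(X>0))$, where $\kappa$ is chosen so that $\E(\rho X)=m(1-p)/(s-1)$. Its rows have average zero. By symmetry, $f_x(B)=[x\in B]-p$ is an eigenfunction of $\rho$. Summing over $x\in B$ shows that
\[
\rho f_x=f_x/(s-1).
\]
The variance of $X$ is $V=m^2(1-p)^2/(s-1)$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM82}, so $\E X^4\le V+3V^2$. H\"older's inequality gives $\E|X|\ge V/\sqrt{1+3V}$. Since $\E(\rho X)=\kappa\E|X|/2$, we obtain
\[
|\rho|\le\kappa\le\frac2m+\frac2d+\frac{2\sqrt3}{\sqrt{s-1}}=O(m^{-1/2}).
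\]

Let $h=1$ if $m>m_0$, and $h=\lfloor s/m\rfloor$ otherwise. Let $\xi$ range over all sequences of $h$ disjoint blocks $B_1,\dots,B_h$, each with a sign, and put $\sigma_\xi(B)=h^{-1/2}\sum_l\pm\rho(B,B_l)$. Then
\[
\E_\xi\sigma_\xi(B)=0,\qquad\E_B\sigma_\xi(B)=0,\qquad\E_\xi\sigma_\xi(B)\sigma_\xi(B')=\rho^2(B,B').
\]
Consider the points $(B,a,\xi)$, where $a=(i,u)\in\{0,1\}\times\F_2^{j_0-1}$ takes $r$ values. Let $K$ be the kernel $K_r$ in the coordinate $a$. Using primes for the second argument, define
\[
R=2\,[i\ne i']\,\rho(B,B'),\qquad T=\sqrt{2r}\,[i\ne i',\ u'\ne0]\,(-1)^{u\cdot u'}\sigma_{\xi'}(B),
\]
and put $W_0=K-R-T-T^{\top}$. This kernel vanishes when $a=a'$.

Averaging over $\xi$ gives $TK=TR=T^2=0$ and $T1=Tf_x=0$. Averaging over $u$ gives $RT=0$ and $T^\top1=T^\top f_x=0$. Averaging over $B$ gives $KT=KR=0$. Hence $W_01=1$, $W_0f_x=-f_x/(s-1)$, and
\[
W_0^2=K^2+R^2+TT^\top+T^\top T.
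\]
If $a\ne a'$, then $T^\top T=0$ and $R^2=2[i=i']\rho^2=-TT^\top$. So $W_0^2=1-(r-1)^{-2}$ on these pairs.

Let $W_n$ be $p$ times the tensor product of $W_0$, $A_q$ and $c_j$ copies of $K_{2^j}$ for each $j_0\le j\le n$, with one copy of $K_r$ omitted. Since $p^2-p(1-p)/(s-1)=\tau$, it satisfies (T2). We claim that $W_0>0$ whenever $a\ne a'$, and that $\sup_n\max W_n<1$. This gives (T1) and (T4).

Suppose $m>m_0$. By \eqref{cost},
\[
|W_0-K|=O(q^{3/4}m^{-1/2}),\qquad W_n\le p\big(1+O(q^{-1}+q^{3/4}m^{-1/2})\big).
\]
The term $q^{-1}$ is a small multiple of $\varepsilon$ by the choice of $C_1$. So is $q^{3/4}m^{-1/2}$, because $\varepsilon m^{2/7}\ge\min(m_0^{2/7},C)$ is large. As $p(1+\varepsilon)\le1$, the claim follows.

Suppose $m\le m_0$. Then $q$ and $r$ are bounded, while $s$ is as large as we please. Since $pm<1$, the kernel $\rho$ equals $d/(m(s-1))<1/2$ on intersecting blocks, and is $O(1/s)$ on disjoint blocks. A block meets at most $m$ of the $B_l$, so $\sigma_\xi=O(s^{-1/2})$. Thus $W_0\ge1/(r-1)-O(s^{-1/2})>0$ when $a\ne a'$, and $W_n=O(1/s)$. The claim follows again.

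\sub{4.3. Making the ratio exact}

On pairs of neighbours we have $W_n^2=\tau/(1-\delta)$, where $0\le\delta=O(4^{-n})$. For fixed $m$ and $s$, the number $\delta$ is rational with denominator $2^{O(n^2)}$. Choose an integer $M=\Theta(2^n)$ with $\delta(M-1)^2<1/2$. Write $\delta(M-1)^2=b_0/(2b)$ with integers $0\le b_0<b\le2^e$, where $e=O(n^2)$. Write $2^eb_0=b_1b+b_2$ with $0\le b_1,b_2<2^e$.

By binary expansion, there are sets $D_1,D_2\subseteq\F_2^e$ of sizes $b_1,b_2$, each a disjoint union of at most $e$ affine subspaces. In the group $\mathcal G=\Z/2\times\F_2^e\times\Z/b$, the set
\[
D=(\{0\}\times D_1\times\Z/b)\cup(\{1\}\times D_2\times\{0\})
\]
has density $\delta(M-1)^2$, and is a disjoint union of at most $2e$ cosets of subgroups.

A \emph{test} consists of one of these cosets $g_0+H$, three distinct values of $a$, and a coset of $H$ for each of the three values, these cosets having sum $g_0+H$. Give each point a new coordinate $g\in\mathcal G$, and for every test a new coordinate in $\Z/M$. A point belongs to a test if its $a$ is one of the three values and its $g$ lies in the corresponding coset. For a pair of points, multiply $W_n$ by $K_M$ in the coordinate of each test containing both. Call the result $W$.

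Properties (T2) and (T4) are preserved. A pair of neighbours lies in at most $2er$ tests, and $(M/(M-1))^{2er}\to1$ as $n\to\infty$. So (T1) holds for large $n$. Three mutual neighbours lie in exactly one common test if $g+g'+g''\in D$, and in none otherwise. Hence, on pairs of neighbours,
\[
W^2=\Big(1-\frac{|D|}{|\mathcal G|(M-1)^2}\Big)W_n^2=\tau .
\]
This proves Theorem \ref{temp}. $\square$

\section{The construction of strictly Neumaier graphs}

\begin{theorem}\label{real}
Let $2\le m\le s-3$, and suppose that a template for $(m,s)$ exists. Then $NG(v,k,\lambda;m,s)$ contains a strictly Neumaier graph for every admissible tuple with $v$ sufficiently large.
\end{theorem}

Together with Lemma \ref{adm} and Theorem \ref{temp}, this gives our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $m\ge2$ and $s\ge m+Cm^{5/7}$, and let $v$ be sufficiently large in terms of $s$. Then a strictly Neumaier graph with parameters $(v,k,\lambda;m,s)$ exists if and only if this tuple is admissible.
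\end{theorem}

We now prove Theorem \ref{real}. Fix a template $W$ on $\Omega$ and let $N\to\infty$. Implied constants may depend on the template. There will be three kinds of edges. Heavy edges approximate the template, free edges correct the valencies, and rigid edges correct the triangle counts.

\sub{5.1. The vertex set}

Fix $h\ge5$ so large that $\eta=1-(1-1/h)^8$ satisfies $\max W<1-\eta$. A \emph{class} is a triple $\alpha=(o,\chi,\ell)$, where $o\in\Omega$, $\chi\in\{1,2,3,4\}$ is a \emph{colour}, and $\ell$ is a map from $\Omega$ to $(\Z/h)^8$. It has block $B_\alpha=B_o$. Let $t$ be the number of classes.

Classes $(o,\chi,\ell)$ and $(o',\chi',\ell')$ are \emph{adjacent} if $W(o,o')>0$. Such a pair is \emph{rigid} if one of the first four entries of $\ell(o')+\ell'(o)$ is zero. It is \emph{free} if it is not rigid and one of the last four entries is zero. Otherwise it is \emph{heavy}. By (T4), using one entry for each of the given classes, we have:\\
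(C1) any four classes have a common rigid neighbour, and a common free neighbour, with any prescribed colour and block;\\
(C2) any two adjacent classes have a common neighbour joined to them by pairs of any prescribed kinds.

Fix distinct primes $\pi_1,\dots,\pi_4>30$ with $(1-1/\pi_\chi)^{t+4}>\max W/(1-\eta)$. For a class $\alpha$ of colour $\chi$, let $\Pi_\alpha$ be the product of the three primes other than $\pi_\chi$. Put $\Pi_{\alpha\beta}=\gcd(\Pi_\alpha,\Pi_\beta)$. For each triangle of classes $\alpha,\beta,\gamma$, fix a prime dividing $\Pi_\alpha$, $\Pi_\beta$ and $\Pi_\gamma$. We denote it by $\pi$ when the triangle is clear.

Choose integers $a_1,\dots,a_5$ with $a_i=o(a_{i+1})$, $a_5=o(\log N)$ and
\[
a_1\ge(\log N)^{2/3},\qquad a_1\ge2t\,\psi\big(\lceil2\max_\chi\pi_\chi^2\log_2N\rceil\big),
\]
where $\psi$ is from Lemma \ref{lup}. Put $Q_\alpha=\Pi_\alpha^{a_5}=N^{o(1)}$.

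Apply Lemma \ref{gjw} to the residue of $N$ modulo $\binom sm$, and then add the same integer to every $b_B$. This gives a solution for $N$ with $b_B=N/\binom sm+O(1)$. The four values of $Q_\alpha$ have greatest common divisor $1$. So we can write $b_B=\sum_{B_\alpha=B}n_\alpha$, where
\[
n_\alpha=\nu_\alpha Q_\alpha,\qquad \nu_\alpha\in\Z,\qquad |n_\alpha-N/t|\le N^{o(1)} .
\]
Give class $\alpha$ exactly $n_\alpha$ vertices, each with block $B_\alpha$. Then (N1) holds.

We subdivide each class in three ways.

\emph{Pieces.} Write $\nu_\alpha=\sum_{c=0}^g\epsilon_c2^c$ with $\epsilon_c\in\{1,2\}$, and split the class into $\epsilon_c$ pieces of $2^cQ_\alpha$ vertices for each $c$. Every multiple of $Q_\alpha$ between $0$ and $n_\alpha$ is the size of a union of pieces.

\emph{Parts.} For each $c<g$ divisible by $a_1$, one piece of size $2^cQ_\alpha$ is a part. The remaining pieces together form one more part. There are $O(a_1^{-1}\log N)=o(a_1)$ parts. The part of size $Q_\alpha$, which is also a piece, is the \emph{hub} of the class.

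\emph{Cells.} Split each piece into $\Pi_\alpha^{a_3}$ equal cells, numbered by the residues modulo $\Pi_\alpha^{a_3}$. There are $2^{O(a_3)}$ cells.

These sets inherit from their classes the blocks, colours, kinds of pairs and numbers $\Pi$. We write $n_i$ for the size of such a set $i$, and $\nu_i=n_i/Q_\alpha$ if it is a piece or part. Order the pieces by size and express each $\nu_i$, after the first, as once or twice the previous one. These relations form a basis satisfying \eqref{basis} with $b=3$. For parts, express each $\nu_i$ through the earlier ones in base $2^{a_1}$, allowing the last part a leading digit up to $2^{a_1+2}$. This gives $b=O(2^{a_1})$.

\sub{5.2. Boxes}

A \emph{box} consists of a triangle of classes, a set of cells in each of the three classes, and three relations on $\F_\pi$ taken from one row of the following table. The variables $u_1,u_2,u_3$ correspond to the three classes in some order.
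\[
\begin{array}{c|ccc|c}
\text{type}&&\text{relations}&&\text{factor}\\\hline
\mathrm{I}&u_1=u_2&u_1=u_3&u_2=u_3&\pi\\
\mathrm{II}&u_1=u_2+1&u_1=u_3&u_2=u_3&0\\
\mathrm{III}&u_1\ne u_2&u_1=u_3&u_2=u_3&0\\
\mathrm{IV}&u_1=u_2&u_1\ne u_3&u_2\ne u_3&\pi/(\pi-1)
\end{array}
\]
The \emph{density} of a relation is $1/\pi$ for an equation and $1-1/\pi$ otherwise. Suppose two of the variables satisfy their relation. Then the proportion of values of the third which satisfy the other two relations is the factor times the product of their densities.

\begin{lemma}\label{graph}
Suppose we are given a family of boxes, and symmetric weights $w_{ij}$ on pairs of cells which vanish on non-adjacent pairs, such that:\\
{\rm(1)} every triangle of cells lies in at most one box, and every adjacent pair in at most $a_1$;\\
{\rm(2)} $w_{ij}$, divided by the product of the densities of the relations imposed on $i,j$, lies in $[0,1]\cap\Pi_{ij}^{-a_4}\Z$.\\
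Then there is a graph in which each vertex of cell $i$ has $n_jw_{ij}$ neighbours in cell $j$, and adjacent vertices of cells $i,j$ have $n_lw_{il}w_{jl}\varphi_{ijl}$ common neighbours in cell $l$. Here $\varphi_{ijl}$ is the factor of the box containing $i,j,l$, or $1$ if there is none. Moreover, each cell contains two vertices with the same neighbourhood.
\end{lemma}
\proof
Put $e=a_5-a_3-1$. Map each cell $l$ onto $\prod_{\pi\mid\Pi_l}\F_\pi^e$ with fibres of equal size, which is at least two. For each box containing $l$, choose a linear form on the appropriate $\F_\pi^e$. For each adjacent cell $i$ and each $\pi\mid\Pi_{il}$, choose $a_4$ further \emph{private} forms. For given cells $i,j$ and a given prime, at most $2(a_1+a_4)$ of these forms concern the pairs $il$ and $jl$. Random forms are dependent with probability at most $\pi^{2(a_1+a_4)-e}$. As there are $2^{O(a_3)}$ cells, we can make all these sets of forms linearly independent.

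Fix a subset of $\prod_{\pi\mid\Pi_{ij}}\F_\pi^{a_4}$ whose density is the quotient in (2). Join $y\in i$ to $z\in j$ if their vectors of private values sum to an element of this subset, and their values satisfy the relation of every box containing $i$ and $j$. The counts follow from independence, because the only form on $l$ shared by $il$ and $jl$ belongs to the box containing $i,j,l$. Vertices in the same fibre have the same neighbourhood. $\square$

\medskip
Let $X,Y,Z$ be unions of pieces in the three classes of a triangle, and let $a\le a_3$. A \emph{Latin family of depth $a$} on $X\times Y\times Z$ has one box for each triple of residues modulo $\pi^a$ with sum zero. That box consists of the cells of $X,Y,Z$ with these residues, and all the boxes have the same type and order of variables. Each pair of cells from two different sets among $X,Y,Z$ lies in exactly one box. If the factor is $\varphi$, then for every edge between two of the sets, the number of common neighbours in each piece of the third is multiplied by $1+(\varphi-1)\pi^{-a}$.

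\sub{5.3. The valencies}

Give rigid and free pairs of classes the weight $\Pi_{\alpha\beta}^{-a_1}$, and heavy pairs the weight $(W(o,o')-\eta\Pi_{\alpha\beta}^{-a_1})/(1-\eta)$. Averaging over $\ell'(o)$ returns $W(o,o')$, and the values of $\ell'$ at different points are independent. So these weights satisfy (T2) and (T3).

Let $A=\prod_\chi(\pi_\chi-1)^{t+4}$, and round each heavy weight to the nearest element of $A\Pi_{\alpha\beta}^{-a_4}\Z$. For a part $i$ and $x\in B_i^+$, put
\[
\Phi_{ix}=k_x-\sum_{j:\ x\in B_j^+}n_jw_{ij},
\]
where $j$ runs over parts, $k_0=k-m$, and $k_x=\lambda-m+1$ for $x\in S$. These numbers are integers, depend only on $x$ and the class of $i$, and are $O(N2^{-a_4})$. We will add $\Pi_{ij}^{-a_4}\omega_{ij}$ to the weight of each free pair of parts. Condition (N2) becomes
\begin{equation}\label{val}
\sum_{j:\ ij\text{ free},\ x\in B_j^+}n_j\Pi_{ij}^{-a_4}\omega_{ij}=\Phi_{ix}.
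\end{equation}

\begin{lemma}\label{vallem}
System \eqref{val} has an integer solution with $\Pi_{ij}^{-a_4}\omega_{ij}=O(2^{-a_4})$.
\end{lemma}
\proof
Apply Lemma \ref{edges} over $\R$ to the fixed graph of free pairs of classes, with right sides $n_\alpha\Phi_{\alpha x}$. Dividing the resulting weights by $n_\alpha n_\beta$ gives a real solution of the required size. By Lemma \ref{round} with $b=O(2^{a_1})$, it remains to solve \eqref{val} over each $\Z_{(P)}$.

Choose a colour for which $P\nmid\Pi_\alpha$, and let $\mathcal H$ be the set of hubs of this colour. For $j\in\mathcal H$, the coefficient $n_j\Pi_{ij}^{-a_4}$ is a unit. By (C1), a part $i\notin\mathcal H$ has free neighbours in $\mathcal H$ with the block $B_i$, and with each block obtained from $B_i$ by replacing one point. These pairs suffice to satisfy all equations at $i$, and their use affects no other equation outside $\mathcal H$.

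For each $x$, the sum $\sum_in_i\Phi_{ix}$ is even, by \eqref{par} and the symmetry of the weights. Each unknown changes this sum by an element of $2\Z_{(P)}$. All members of $\mathcal H$ have the same size, which is a unit. So Lemma \ref{edges} applies to the remaining equations on $\mathcal H$. $\square$

\medskip
The weights are now final, and (N2) holds whichever boxes we add. Without boxes, every edge has $\tau N+O(N2^{-a_4})$ common neighbours.

In the steps below, a heavy pair of cells receives at most $t+4$ relations, all of the form $\ne$. A free pair receives at most $t+4$ equations, and a rigid pair at most $a_1$ equations. Hence condition (2) of Lemma \ref{graph} holds throughout, by the choice of $A$ and the primes. The three steps use triangles with zero, two and three rigid sides respectively, so no triangle of cells is used twice.

\sub{5.4. Triangles on heavy and free edges}

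\emph{Step 1.} On every triangle of classes with two heavy sides and one free side, place a Latin family of type IV and depth $a_3$, with the equation on the free side. By (C2), every heavy or free pair lies in such a triangle. So on each heavy or free pair of parts $i,j$, the number of common neighbours of an edge now exceeds the value required in (N3) by an integer $E_{ij}$ with
\[
N2^{-O(a_3)}\le E_{ij}\le O(N2^{-a_3}).
\]

\emph{Step 2.} Fix such parts $i,j$, lying in classes $\alpha,\beta$. By (C1), choose a common rigid neighbour $\gamma$ of each of the four colours. The four integers
\[
u_\gamma=Q_\gamma w_{\alpha\gamma}w_{\beta\gamma}\pi^{-a_2}
\]
divide the respective $Q_\gamma$. They are therefore $N^{o(1)}$ and have greatest common divisor $1$. Since $E_{ij}\ge N^{1-o(1)}$, we can write $E_{ij}=\sum z_\gamma u_\gamma$ with non-negative integers $z_\gamma$. Also $z_\gamma<\nu_\gamma$, because $\nu_\gamma u_\gamma\ge N2^{-O(a_2)}>E_{ij}$.

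Let $Z_\gamma$ be a union of pieces of $\gamma$ with $z_\gamma Q_\gamma$ vertices. Place a Latin family of depth $a_2$ on $i\times j\times Z_\gamma$, of type III if $ij$ is heavy and of type II if it is free. This removes exactly $z_\gamma u_\gamma$ common neighbours from each edge between $i$ and $j$. It affects no other heavy or free pair.

After doing this for all such $i,j$, condition (N3) holds on all heavy and free edges. A rigid pair of cells lies in at most one box for each part, so in $o(a_1)$ boxes. On each rigid pair of pieces $i,j$, the required number of common neighbours minus the present number is an integer $\Phi_{ij}=O(N2^{-a_2})$.

\sub{5.5. Triangles on rigid edges}

Take an unknown $\omega_{ijl}$ for each triangle of pieces with three rigid sides, and consider the system
\begin{equation}\label{last}
\sum_ln_lw_{il}w_{jl}\pi^{-2}\omega_{ijl}=\Phi_{ij}\qquad(ij\text{ rigid}).
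\end{equation}

\begin{lemma}\label{lastlem}
System \eqref{last} has an integer solution with $|\omega_{ijl}|\le27$.
\end{lemma}
\proof
We first find a small real solution. By (C1), extend each rigid pair of classes to a rigid $K_5$ by classes $\gamma_1,\gamma_2,\gamma_3$. In $K_5$, a single edge is a real combination of the ten triangles: give coefficient $-1/6$ to those containing exactly one of its ends, and $1/3$ to the others. For pieces $i,j$ in the given pair and pieces $l_c$ of $\gamma_c$, take this combination for the edge $ij$ with multiplier
\[
n_in_jw_{ij}\Phi_{ij}\prod_{c=1}^3\frac{n_{l_c}}{n_{\gamma_c}} .
\]
Summing over all choices gives weights $X_{ijl}=O(n_in_jn_l2^{-a_2})$ with $\sum_lX_{ijl}=n_in_jw_{ij}\Phi_{ij}$. Thus
\[
\omega^*_{ijl}=\frac{\pi^2X_{ijl}}{n_in_jn_lw_{ij}w_{il}w_{jl}}=O(2^{O(a_1)-a_2})=o(1)
\]
is a real solution. By Lemma \ref{round} with $b=3$, it remains to solve \eqref{last} over each $\Z_{(P)}$.

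Take the graph given by Lemma \ref{graph} after Step 2, and add the clique $S$. This graph is $k$-regular, and every non-rigid edge lies in $\lambda$ triangles. Count its triangles at one vertex, and in total. Since $2\mid k\lambda$ and $6\mid vk\lambda$, we get
\begin{equation}\label{div}
2\ \Big|\ \sum_jn_jw_{ij}\Phi_{ij}\quad\text{for every }i,\qquad 3\ \Big|\ \sum_{\{i,j\}}n_in_jw_{ij}\Phi_{ij},
\end{equation}
where the sums are over rigid pairs. Subtracting from $\Phi$ the contribution of any unknown preserves \eqref{div} in $\Z_{(P)}$.

Let $\mathcal H$ be as in the proof of Lemma \ref{vallem}. The coefficient in \eqref{last} is a unit when $l\in\mathcal H$. First satisfy each equation with $i,j\notin\mathcal H$, using a common rigid neighbour in $\mathcal H$.

Next fix $i\notin\mathcal H$, and consider the graph of rigid pairs among its rigid neighbours in $\mathcal H$. By (C1), this graph is connected and contains a triangle. So the incidence vectors of its edges generate all vectors with even sum. The numbers $n_jw_{ij}$ for these neighbours $j$ are equal units. Hence \eqref{div} allows us to satisfy all equations for the pairs $ij$ with $j\in\mathcal H$, using triangles $ijj'$ with $j,j'\in\mathcal H$.

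The equations inside $\mathcal H$ can now be satisfied by \eqref{div} and Lemma \ref{tri}. $\square$

\medskip
\emph{Step 3.} Fix a triangle of classes with three rigid sides. Within each of its pieces, group the cells by their residue modulo $\pi^2$. Consider a triple of groups from pieces $i,j,l$, and let $c\in\{0,\dots,\pi^2-1\}$ be the sum of its residues. Mark the triple I if $c=0$, mark it II if $1\le c\le\pi-1-\omega_{ijl}$, and leave it unmarked otherwise. By Lemma \ref{lup}, partition the marked triples into boxes of the types given by their marks. Over all triangles of classes, this puts each rigid pair of cells in at most $a_1/2$ further boxes.

For an edge between two of the pieces $i,j,l$, the number of common neighbours in the third is multiplied by
\[
1+\frac{(\pi-1)-(\pi-1-\omega_{ijl})}{\pi^2}=1+\pi^{-2}\omega_{ijl}.
\]
By \eqref{last}, condition (N3) now holds on the rigid edges as well. Lemma \ref{graph} gives a graph satisfying (N1)--(N3), and adding $S$ gives a graph in $NG(v,k,\lambda;m,s)$.

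This graph has distinct vertices $y,y'\notin S$ with the same neighbourhood. They are non-adjacent and have $k$ common neighbours. A vertex $x\in S\setminus B_y$ is also non-adjacent to $y$. It has fewer than $k$ common neighbours with $y$, since it is adjacent to another vertex of $S\setminus B_y$. So the graph is not strongly regular, and Theorem \ref{real} is proved. $\square$

\section{Concluding remarks}

For $m\ge2$, let $d(m)$ be the least integer such that Question (B) has a positive answer for all $s\ge m+d(m)$. Theorems \ref{non} and \ref{main} give
\[
m^c\le d(m)\le Cm^{5/7}+1
\]
for large $m$. Thus the divisibility conditions are not eventually sufficient throughout $2\le m\le s-2$, and the hypothesis of Theorem \ref{main} is best possible apart from the exponent and the constant. We have not determined the order of growth of $d(m)$. Our results also leave open small pairs such as $(2,4)$, the pair of the smallest strictly Neumaier graph. By Theorem \ref{real}, any new template would extend the range of Theorem \ref{main}.

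The construction needs $v$ to be very large in terms of $s$. It says nothing about tuples with $v$ near $s^2$, such as those of the graphs in \cite{EGP19}. We ask whether Theorem \ref{main} remains true as soon as $v$ exceeds a fixed power of $s$.

\end{document}
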